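\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}\newcommand{\bs}{\mathbf s}\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}\newcommand{\bz}{\mathbf z}
\newcommand{\vV}{\mathbf V}\newcommand{\vX}{\mathbf X}\newcommand{\vT}{\mathbf T}
\newcommand{\vO}{\mathbf O}\newcommand{\vU}{\mathbf U}\newcommand{\vW}{\mathbf W}
\newcommand{\vQ}{\mathbf Q}\newcommand{\vF}{\mathbf F}\newcommand{\vK}{\mathbf K}
\newcommand{\tf}{\mathsf f}\newcommand{\tl}{\mathsf l}\newcommand{\ts}{\mathsf s}
\newcommand{\du}{\overleftarrow}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
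\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\begin{document}

\title{Small varieties of aperiodic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety is small if its lattice of subvarieties is finite. We describe all small varieties of aperiodic monoids. This solves the analogue for aperiodic monoids of a problem posed by Evans.
\end{abstract}

\keywords{Monoid, aperiodic monoid, variety, small variety, Cross variety}
\subjclass[2010]{20M07}

\maketitle

\section{Introduction}

A variety of algebras is \textit{small} if its lattice of subvarieties is finite. A small variety that is also finitely based and finitely generated is a \textit{Cross} variety. In 1971, Evans~\cite{Ev} asked for a description of the small varieties of semigroups. For monoids, the problem includes the corresponding one for periodic groups, where continuum many varieties have just three subvarieties~\cite{Ko}. It is therefore natural to pose it for \textit{aperiodic} monoids, those without non-trivial subgroups. The survey~\cite[Section~7]{GLV} records that small monoid varieties had not been specifically studied. Since then, Gusev~\cite{Gfin} has described the small varieties, and the varieties with either chain condition, among aperiodic monoids with central idempotents.

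Much more is known about Cross varieties. A variety is Cross exactly when it contains no \textit{almost Cross} (minimal non-Cross) variety. Almost Cross varieties were listed for aperiodic monoids with central idempotents by Lee~\cite{L13}, for those with commuting idempotents by Gusev~\cite{Gcom}, and for $J$-trivial monoids by Gusev, Lee and Zhang~\cite{GLeZ}. Recently Gusev~\cite{Gap} showed that there are 22 almost Cross varieties of aperiodic monoids in all.

This does not settle the problem for small varieties. Twelve of the 22 varieties are themselves small, and a variety above one of them may have finitely or infinitely many subvarieties. Nor can smallness be characterized by excluding minimal non-small varieties. For example, the Rees quotient monoid of the word $xyxy$ generates a variety with continuum many subvarieties~\cite{JL}, and by Corollary~\ref{C:min} none of them is minimal non-small.

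In this article we describe all small varieties of aperiodic monoids. Such a variety is small if and only if it excludes the ten non-small almost Cross varieties and lies, up to duality, in one of ten explicitly given varieties.

The proof of sufficiency rests on the main idea of~\cite{Gcom}. An excluded variety supplies an identity that makes long repetitions or alternations of letters redundant, and then all subvarieties can be defined by identities of bounded length. We combine this with the standard method of removing inversions one at a time (see~\cite{Sa,GS}). For necessity, we pad identities with long rigid sequences of letters. Such sequences are familiar from proofs of the non-finite basis property~\cite{Ja,Glim,ZL,GLiZ}, and several of our identity systems extend the series used there. Here they show that the descending chain condition forces an entire system to hold.

There are six sections. Section~\ref{S:pre} contains definitions and auxiliary facts. Sufficient conditions for smallness are proved in Sections~\ref{S:six} and~\ref{S:seven}. Section~\ref{S:dcc} derives identities from the descending chain condition. The main result is stated and proved in Section~\ref{S:main}.

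\section{Preliminaries}\label{S:pre}

\subsection{Words and identities}

All varieties are varieties of monoids, and words may be empty. A letter is \textit{simple} in a word if it occurs once, and \textit{multiple} if it occurs more often. An occurrence of a multiple letter is \textit{first}, \textit{last} or \textit{middle}. The simple letters cut a word into possibly empty \textit{blocks}. We obtain $\bw[x]$ and $\bw[x,y]$ from $\bw$ by keeping only the simple letters and the indicated ones. An \textit{island} is a maximal factor that is a power of a letter.

Words $\bu,\bv$ are \textit{$\vV$-equivalent} if $\vV$ satisfies $\bu\approx\bv$. A word equivalent only to itself is an \textit{isoterm}. We write $\vV\{\Delta\}$ for the subvariety of $\vV$ defined by $\Delta$. A left arrow denotes the dual of a variety or of an identity system.

\begin{lemma}[{\cite[Lemmas~2.6 and~2.7]{GS}}]\label{L:blocks}
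If an aperiodic variety $\vV$ is neither commutative nor idempotent, then $\vV$-equivalent words have the same multiple letters, and the same simple letters in the same order.\qed
\end{lemma}

In this situation we can speak of \textit{corresponding} blocks. We fix the identities
\begin{align*}
\sigma_1&:\ xyzxty\approx yxzxty, & \lambda&:\ xzyxty\approx xzxyxty,\\
\sigma_2&:\ xzytxy\approx xzytyx, & \mu&:\ xzytyx\approx xzytxyx,\\
\sigma_3&:\ xzxyty\approx xzyxty, & \rho&:\ xzxyty\approx xzxyxty,
\end{align*}
and
\begin{align}
xyx&\approx xyx^2,\label{sq}\\
xyxz&\approx xyxzx.\label{po}
\end{align}
The identity $\sigma_3$ transposes a non-first occurrence and an adjacent non-last occurrence. In particular, it moves a middle occurrence freely inside its block as long as the occurrence stays middle. Each of $\lambda$, $\rho$ and \eqref{po} implies \eqref{sq}.

\subsection{Almost Cross varieties}

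We call an aperiodic variety \textit{lean} if it contains no non-small almost Cross variety. We take two facts from the classification in~\cite[Theorem~4.1 and Section~3]{Gap}. The first is that there are exactly ten non-small almost Cross varieties of aperiodic monoids. They are
\begin{align*}
\mathbf B&=\var\{x\approx x^2\},\qquad
\mathbf L=\var\{x^2\approx x^3,\ x^2y\approx yx^2,\ \sigma_1,\sigma_2,\sigma_3\},\\
\vK&=\var\{\eqref{po},\ x^2y^2\approx y^2x^2\},\\
\mathbf P&=\var\{\eqref{sq},\ x^2y^2\approx y^2x^2,\ xyzxy\approx yxzxy,\ x^2yty\approx xyxty\approx yx^2ty\},\\
\mathbf E_\infty&=\var\{xyx\approx xyx^2\approx x^2yx,\ xy^2x\approx x^2y^2,\ xyzxy\approx xyzyx\},
\end{align*}
the variety $\mathbf H$ of~\cite{GLeZ}, and the duals of $\vK$, $\mathbf P$, $\mathbf E_\infty$, $\mathbf H$. Put
\[
\vO=\var\{\sigma_2,\sigma_3\},\qquad \vU=\var\{\lambda,\mu\},
\]
\[
\vW=\var\{xyx\approx xyx^2\approx x^2yx,\ x^2y^2\approx(xy)^2\}.
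\]
The second fact is that the almost Cross subvarieties of $\vW$ are $\mathbf B$, $\mathbf E_\infty$ and $\du{\mathbf E_\infty}$.

\begin{lemma}\label{L:cross}
Every lean subvariety of $\vO$, $\vU$ or $\vW$ is Cross.
\end{lemma}

\begin{proof}
We need to see that these varieties have no small aperiodic almost Cross subvariety. For $\vW$ this has just been stated. The aperiodic almost Cross subvarieties of $\vO$ are $\mathbf L$ and $\mathbf P$~\cite[Proposition~4.1]{Gcom}. Every subvariety of $\vU$ is finitely based~\cite[Proposition~3.1]{GS}, and a small variety satisfying \eqref{sq} is finitely generated~\cite[Lemmas~2.1 and~2.2]{Gcom}. So small subvarieties of $\vU$ are Cross.
\end{proof}

\subsection{The varieties $\vT_1,\dots,\vT_7$}

In the following identity systems, $\br=\br_1\br_2$ does not contain $x$ or $y$, and \textit{every letter of $\br$ is multiple in both sides of the identity}. The words $\bp,\bq,\bs$ are otherwise arbitrary unless a restriction is shown.
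\begin{align*}
\Phi&:\ \bp\,x\br_1\br_2x\,\bq\approx\bp\,x\br_1x\br_2x\,\bq;\\
\Gamma&:\ \bp\,x\br x\,\bq\approx\bp\,x^2\br\,\bq;\\
\Gamma'&:\ \bp\,x^2\br x\,\bq\approx\bp\,x^3\br\,\bq;\\
\Sigma&:\ \bp\,xy\,\bq\,x\br y\,\bs\approx\bp\,yx\,\bq\,x\br y\,\bs;\\
\Omega&:\ \bp\,xy\,\bq\,x\br y\,\bs\approx\bp\,xyx\,\bq\,x\br y\,\bs,\quad
 \bp\,xy\,\bq\,y\br x\,\bs\approx\bp\,xyx\,\bq\,y\br x\,\bs;\\
\Theta&:\ \bp\,xy\br x\,\bq\approx\bp\,yx\br x\,\bq\quad(y\text{ occurs at least twice in }\bq);\\
\Psi&:\ \bp\,x\br y\,\bq\,xy\,\bs\approx\bp\,x\br y\,\bq\,yx\,\bs\quad(\text{each letter of $\bs$ occurs in }\bp x\br y\bq).
\end{align*}
Thus $\Phi$ inserts or deletes a letter anywhere between two of its occurrences in one block. The system $\Sigma$ transposes adjacent letters that occur again later in a common block. The system $\du\Omega$ implies \eqref{sq}. Put
\begin{align*}
\vT_1&=\var\{\sigma_3,\Gamma',\Theta,\du\Theta,\Sigma,\du\Sigma\},&
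\vT_2&=\var\{\Gamma,\Sigma,\du\Sigma\},\\
\vT_3&=\var\{\Phi,\Sigma,\du\Sigma\},&
\vT_4&=\var\{\Phi,\Sigma,\du\Omega\},\\
\vT_5&=\var\{\Phi,\Omega,\du\Omega\},&
\vT_6&=\var\{\Phi,\du\Omega,\rho,\ xyxztx\approx xyxzxtx\},\\
\vT_7&=\var\{\eqref{po},\Psi\}.
\end{align*}

\begin{lemma}\label{L:alg}
\begin{itemize}
\item[(i)] The system $\Gamma$ follows from its members in which no letter is repeated in $\br$.
\item[(ii)] The identities $\sigma_3$ and $ytx^2y\approx ytyx^2$ imply $\Gamma$.
\item[(iii)] Let a factor $\bv$ of a word be a product of squares of letters and of non-last occurrences, and let $\be$ be the product of these squares. Then $\rho$ allows us to replace $\bv$ by $\bv\be$.
\item[(iv)] Let $x\br y$ be a factor of a block, where $\br$ contains neither $x$ nor $y$ and both displayed occurrences are non-first. There is a word $\be$ such that $\Phi$ and $\rho$ allow us to replace $x\br y$ by $x\br y\ba\be$ for any word $\ba$ in $x$ and $y$.
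\end{itemize}
\end{lemma}

\begin{proof}
(i) Use induction on the length of $\br$. If $a$ is repeated in $\br$, then members of $\Gamma$ with shorter $\br$ move the last $a$ of $\br$ next to the preceding $a$, and from there to the right of $x\br x$. Now bring the two letters $x$ together by induction and move $a$ back.

(ii) Let no letter be repeated in $\br$. By $\sigma_3$ we can rewrite $\br$ as $\br'\br''$, where the occurrences in $\br'$ are non-first and those in $\br''$ are non-last. In context, $x\br'\br''x\approx\br'x^2\br''\approx x^2\br'\br''$. Now (i) applies.

(iii) The identity $\rho$ implies $x^2\approx x^3$ and $x^2y^2\approx(x^2y^2)^2$. So every product $\be$ of squares is idempotent. Hence $\be a^2\approx\be a^2\cdot\be a^2$, and $\rho$ replaces $\be y$ by $\be y\cdot\be$ when $y$ is non-last. Induction on the number of factors of $\bv$ completes the proof.

(iv) By $\Phi$ and \eqref{sq}, we can square $x$, $y$ and each occurrence in $\br$ that is non-first or whose letter is repeated in $\br$. Apply (iii) and undo the squaring. Since $\be$ contains $x$ and $y$, the system $\Phi$ inserts $\ba$.
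\end{proof}

\subsection{Identities of lean varieties}

The next statement is essentially due to Lee~\cite[Lemma~4.4]{L14}.

\begin{lemma}\label{L:deep}
Let $\vV$ be lean. For all large $n$, it satisfies $x^n\approx x^{n+1}$, and an occurrence of $x$ having at least $n$ occurrences of $x$ on each side may be replaced in $\vV$ by $x^2$, and so by $x^n$.
\end{lemma}

\begin{proof}
We may assume that $\vV$ is neither commutative nor idempotent. The Rees quotient monoids of the words $xt_1x\cdots t_jx$ lie in $\vO$ and generate distinct varieties. By Lemma~\ref{L:cross} they do not all belong to $\vV$, so one of these words is not an isoterm~\cite[Lemma~3.3]{Ja}. Reading the resulting identity in a suitable direction, we get one whose left side has at most one $x$ in each block and which increases the number of letters $x$ in some block. Apply it repeatedly at the given place, using new occurrences of $x$ for the other blocks each time. If there are enough of them, this creates a power of $x$ that absorbs an additional $x$.
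\end{proof}

Fix such an $n\ge2$. Put $\ba_m=\prod_{i=1}^m t_ie_i^n$, where $(e_1,e_2,\dots)=(x,y,x,y,\dots)$, and
\[
\vF=\vK\{xyzxy\approx yxzxy\},\qquad \vQ=\vW\{x^2y^2\approx y^2x^2\}.
\]

\begin{lemma}[{\cite[Lemmas~2.10--2.12 and~3.3, Proposition~3.1]{Gcom}}]\label{L:excl}
Let $\vV$ be a non-idempotent variety satisfying $x^n\approx x^{n+1}$.
\begin{itemize}
\item[(i)] If $\vF\nsubseteq\vV$, then $\vV$ satisfies $xyx^n\approx x^nyx^n$.
\item[(ii)] If $\vQ\nsubseteq\vV$, then $\vV$ satisfies $x^nyzx^n\approx x^nyxzx^n$. If $\vQ\subseteq\vV$, then corresponding blocks of equivalent words contain the same letters.
\item[(iii)] If $\vF\vee\vQ\subseteq\vV$ and $\mathbf P\nsubseteq\vV$, then $\vV$ satisfies $xy\ba_m\approx yx\ba_m$ for all large $m$.\qed
\end{itemize}
\end{lemma}

\begin{lemma}\label{L:alt}
Let $\vV$ be lean and $\vQ\subseteq\vV$. For all large $m$:
\begin{itemize}
\item[(i)] if $\vV$ satisfies $\Phi$, then it satisfies $\eta_m:\ x^2y^2\ba_m\approx x^2y^2x^2\ba_m$;
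\item[(ii)] if $\vV$ lies in one of $\vT_1,\dots,\vT_4,\du{\vT_1},\du{\vT_2}$, then it satisfies $xy\ba_m\approx yx\ba_m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Clearly $\eta_m$ implies $\eta_{m+1}$. Suppose that $\vV$ violates every $\eta_m$. Consider the words $\bb\prod_{i=1}^mt_ie_i^{k_i}$ with all $k_i\ge1$ and $\bb$ a word in $x,y$ containing both letters. Let $C_m$ consist of those with $\bb$ of the form $x^py^q$, and $C'_m$ of those with $\bb$ ending in $y$.

Suppose that $C_m$ is not closed under $\vV$-equivalence. Substitute $x^2,y^2$ for $x,y$ in a witnessing identity, and multiply its first block by $x^2$ on the left and $y^2$ on the right. This gives $x^2y^2\ba_m\approx(x^2y^2)^2\ba_m$. If $C_m'$ is not closed, then squaring, multiplying by $x^2y^2$ on the left and using $\Phi$ gives $(x^2y^2)^2\ba_m\approx x^2y^2x^2\ba_m$. These two identities imply $\eta_m$. So one of the two sets is closed, and its syntactic monoid $M_m$ belongs to $\vV$.

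The identities $\lambda$ and $\mu$ preserve the set of letters and the last letter of each block. In a first block $x^py^q$ they can only change exponents. Hence $M_m\in\vU$. Clearly $M_m$ violates $\eta_m$. It satisfies $\eta_{m+1}$, because an application of $\eta_{m+1}$ that changes membership in $C_m$ or $C_m'$ would need $m+1$ blocks after $\bb$. So $\vV\wedge\vU$ is not small, contrary to Lemma~\ref{L:cross}.

(ii) By Lemma~\ref{L:excl} we may assume that $xyx^n\approx x^nyx^n$ holds. It then suffices to prove $x^ny^n\ba_m\approx y^nx^n\ba_m$. In $\vT_1$, $\vT_2$ and their duals, $x^ny^n\approx(xy)^n\approx(yx)^n\approx y^nx^n$. In $\vT_3$ and $\vT_4$ we use $\Sigma$ and (i), the latter also with $x$ and $y$ interchanged:
\[
x^2y^2\ba_m\approx x^2y^2x^2\ba_m\approx x^2y^2x^2y^2\ba_m\approx y^2x^2y^2\ba_m\approx y^2x^2\ba_m.\qedhere
\]
\end{proof}

\section{The varieties $\vT_1,\dots,\vT_6$}\label{S:six}

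This section proves the following statement.

\begin{proposition}\label{P:six}
Every lean subvariety of $\vT_i$, $1\le i\le6$, is small.
\end{proposition}

Let $\vV$ be such a variety. Choose $n$ and $m$ as in Lemmas~\ref{L:deep} and~\ref{L:alt} and their duals. Fix a block of a word. We say that $x$ and $y$ are \textit{linked on the right} in either of two cases:
\begin{itemize}
\item a later block contains both letters;
\item $\vQ\subseteq\vV$, and deleting all other letters from the part after the block leaves at least $m+4n+2$ islands.
\end{itemize}
In the second case, Lemma~\ref{L:deep} turns a prefix of that part into an image of $\ba_m$. Being \textit{linked on the left} is defined dually. Since $\vQ\nsubseteq\vT_6$, Lemma~\ref{L:alt} and the definitions of the $\vT_i$ give the following.

\begin{observation}\label{O:link}
Let $x$ and $y$ be adjacent in the block. If they are linked on the right, then $\vV$ allows us to replace $xy$ by $yx$ for $i\le4$, and $xy$ by $xyx$ for $i=5$. If they are linked on the left, then $\vV$ allows us to replace $xy$ by $yx$ for $i\le3$, and $yx$ by $xyx$ for $i\ge4$. The same holds with $x$ and $y$ interchanged.\qed
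\end{observation}

Call an identity \textit{elementary} if it has one multiple letter, or has two multiple letters $x,y$ and the form $\bp\bb\bq\approx\bp\bb'\bq$, where $\bb,\bb'$ are blocks with at most four islands and $x,y$ are linked on neither side. If $\vQ\nsubseteq\vV$, we call every identity with at most two multiple letters elementary.

\begin{lemma}\label{L:elem}
Only finitely many subvarieties of $\vV$ can be defined within $\vV$ by elementary identities.
\end{lemma}

\begin{proof}
We follow the proof of~\cite[Proposition~4.1]{Gcom}. The commutative and the idempotent subvarieties lie in $\vO$ or $\vW$, so there are finitely many of them by Lemma~\ref{L:cross}. Let $\vX$ be another subvariety defined by elementary identities. All exponents in these identities may be taken to be at most $n$. Two simple letters that are adjacent in both sides may be merged.

If $\vQ\nsubseteq\vX$, then $\vX\subseteq\vV\{x^nyzx^n\approx x^nyxzx^n\}$. In the latter variety, Lemma~\ref{L:deep} lets us delete any occurrence of a letter that has more than $n$ others on each side. So each defining identity is equivalent there to one of bounded length.

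If $\vQ\subseteq\vX$, then corresponding blocks contain the same letters. By Lemma~\ref{L:deep}, all but at most $4n+1$ of the non-empty blocks can be made equal to $x^n$ or $y^n$ in both sides. A common factor $t_1x^nt_2x^n$ can be shortened to $t_1x^n$: one direction deletes $t_2$, and the other substitutes $t_1x^nt_2$ for $t_1$. The number of alternations of $x$ and $y$ is bounded, so we again reach bounded length.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:six}]
Let $\vX\subseteq\vV$ be neither commutative nor idempotent, and let it satisfy $\bu\approx\bv$. By Lemma~\ref{L:elem}, it suffices to show, with finitely many exceptions for $\vX$, that identities of $\vV$ and elementary identities of $\vX$ convert $\bu$ into $\bv$.

We first \textit{balance} the identity, so that each letter occurs equally often in corresponding blocks. We then match the occurrences of each letter in their natural order. If $\bu\ne\bv$, then $\bu$ has a \textit{critical pair}: a factor $xy$ whose two occurrences come in the opposite order in $\bv$. By induction on the number of inversions, it remains to transpose a critical pair.

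\smallskip
\textit{Case} 1: $i=2$. By $\Gamma$, every block is a product of powers of distinct letters. So $\bu[x]\approx\bv[x]$ applies to $\bu$, with the simple letters absorbing everything else. Doing this for each $x$ balances the identity. Now treat the powers as units and take a critical pair $x^py^q$. If $x,y$ are linked on some side, use Observation~\ref{O:link}. Otherwise $\bu[x,y]\approx\bv[x,y]$ is elementary and performs the transposition.

\smallskip
\textit{Case} 2: $i=1$. By Case~1 and its dual, we may assume that $\vX$ satisfies neither $\Gamma$ nor $\du\Gamma$. By Lemma~\ref{L:alg}(ii), it violates both identities
\begin{equation}\label{two}
ytx^2y\approx ytyx^2,\qquad x^2yty\approx yx^2ty.
\end{equation}
Then $x^2t$ and $tx^2$ are isoterms for $\vX$. Indeed, an identity that moves an $x$ across $t$ yields one of \eqref{two} by $\sigma_3$, while $x^2\approx x^3$ yields $ytx^2y\approx ytx^2yx\approx ytyx^2$ by $\Gamma'$ and $\sigma_3$.

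So a letter with exactly two occurrences, both in one block, is already balanced. The occurrences of any other letter can be brought together inside each block by $\sigma_3$ and $\Gamma'$, and we balance it as in Case~1.

A critical pair $xy$ is transposed by $\sigma_3$ unless both occurrences are first or both are last. Let both be first. In view of $\Sigma$ and Observation~\ref{O:link}, we may assume that $x,y$ are not linked on the right and that at most one of them recurs in the block. Write $\{x,y\}=\{c,d\}$, where $d$ does not recur there.

Suppose that $c$ has exactly two occurrences, both in this block. If $d$ occurred only twice, then $\bu[x,y]\approx\bv[x,y]$ and $\sigma_3$ would give the second identity in \eqref{two}. So $d$ has two later occurrences, and $\Theta$ transposes the pair.

Otherwise, for either order of the pair, $\sigma_3$ and $\Gamma'$ move the remaining occurrences of $c$ in the block directly after it. They also bring together the occurrences of $x$, or of $y$, in each later block. Modulo $\sigma_3$, the identity $\bu[x,y]\approx\bv[x,y]$ has the elementary form $\bp\,xyc^j\bq\approx\bp\,yxc^j\bq$, and it performs the transposition.

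Two last occurrences are treated dually, except when $c$ occurs at least three times and only in this block. Then $\sigma_3$ and the chain $c^2\br cd\approx c^3\br d\approx c^2\br dc$ transpose the pair directly.

\smallskip
\textit{Case} 3: $3\le i\le6$. By $\Phi$, we keep at most two occurrences of each letter in each block. We can apply $\bu[x]\approx\bv[x]$ to $\bu$: in a block with two occurrences of $x$, we use auxiliary occurrences inserted between them. Such blocks remain unchanged, and each other block receives as many letters $x$ as it has in $\bv$. Apply this procedure to the two sides alternately. The sets of blocks with two occurrences of $x$ only grow, so they eventually agree, and one more application balances $x$. Now let $xy$ be a critical pair.

\textit{Case} 3.1: $x,y$ are linked on neither side. Then $\bu[x,y]\approx\bv[x,y]$ is elementary. Let $\bb_1xy\bb_2$ be the block of $\bu[x,y]$ that contains the pair. By $\Phi$ we can insert $\bb_1$ directly before the pair in $\bu$ and $\bb_2$ directly after it. Apply $\bu[x,y]\approx\bv[x,y]$ there and delete the inner occurrences by $\Phi$. The net effect is the transposition.

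\textit{Case} 3.2: $x,y$ are linked on both sides. Use Observation~\ref{O:link}. For $i=5,6$ we have $xy\approx xyx\approx yx$ in context, where the first step for $i=6$ is $\rho$.

\textit{Case} 3.3: $x,y$ are linked on the left only. We may assume that $i\ge4$, so that $yx\approx xyx$ and $xy\approx yxy$ in context. If $x$ or $y$ recurs later in the block, then $\Phi$ completes the transposition. Otherwise $\bu[x,y]=\bp\,xy\,\bq$ and $\bv[x,y]=\bp'x\,\bq$, where $y$ occurs in $\bp'$. Delete the simple letters of $\bp$ and $\bp'$, multiply by $xy$ on the left and use $\Phi$. We obtain the elementary identity $xyxy\bq\approx xy^2x\bq$. In the context of our pair, $xy\approx xyxy\approx xy^2x\approx yx$.

\textit{Case} 3.4: $x,y$ are linked on the right only. For $i\le4$ use Observation~\ref{O:link}, and for $i=5$ the dual of Case~3.3. Let $i=6$. We have $\bu[x,y]=\bp\bb t\bq$ and $\bv[x,y]=\bp\bb't\bq'$, where $\bb$ is the block of the pair. Delete the simple letters of $\bq$ and $\bq'$, substitute $txy$ for $t$, and multiply by $xy$ on the right. Modulo $\Phi$ this gives $\bp\bb txyxy\approx\bp\bb'txyxy$, which is elementary since $\vQ\nsubseteq\vV$. Lemma~\ref{L:alg}(iv) creates a factor $xyxy$ in a later block of $\bu$. We apply the identity as in Case~3.1 and then restore that block.
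\end{proof}

\section{The variety $\vT_7$}\label{S:seven}

The identity \eqref{po} inserts or deletes any occurrence preceded by two occurrences of the same letter. So every word is equivalent to a \textit{reduced} one, in which each letter occurs at most twice. If a variety satisfies \eqref{po} and is not contained in $\vK$, then its identities preserve the order of first occurrences~\cite[Lemma~3.2(i)]{GLiZ}.

\begin{proposition}\label{P:seven}
Every lean subvariety of $\vT_7$ is small.
\end{proposition}

\begin{proof}
Let $\vV$ be such a variety. Both $\vV\wedge\vK$ and $\vV\wedge\mathbf B$ are Cross. So we only need to count the non-idempotent $\vX\subseteq\vV$ with $\vX\nsubseteq\vK$, and we may assume that $\vV$ is one of them. Put
\[
\bb_k=x_{k-1}x_k\,x_{k-2}x_{k-1}\cdots x_0x_1,\qquad \bc_k=xx_kx\bb_k,
\]
where $\bb_0$ is empty. We first show that, for some $k\ge1$, the variety $\vV$ satisfies
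\begin{equation}\label{kappa}
xx_kx\bb_k\approx x^2x_k\bb_k.
\end{equation}

By~\cite[Proposition~6.1]{GV}, the proper subvariety $\vV\{x^2y^2\approx y^2x^2\}$ of $\vK$ satisfies $\bc_k\approx x_kx^2\bb_k$ for some $k$. In a word that reduces to $\bc_k$, no square factor contains a first occurrence, since it would then contain all later first occurrences, including the simple letter $x_0$. So $x^2y^2\approx y^2x^2$ does not change the reduced form of such a word. Hence $\vV$ itself satisfies $\bc_k\approx\bv$ for some reduced $\bv\ne\bc_k$.

Take the least $k\ge0$ with this property. Deleting $x$ shows that only the second $x$ is displaced in $\bv$. If it has moved to the right, delete $x_k$ and, when $k\ge2$, substitute $xx_{k-2}$ for $x_{k-2}$. This gives $x^2x_{k-1}\bb_{k-1}\approx\bc_{k-1}$, contradicting minimality. So \eqref{kappa} holds. If $k=0$, it also holds for $k=1$.

\smallskip
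Write a reduced word as $\bu=a_1\br_1\cdots a_m\br_m$, where the $a_i$ are the first occurrences. Put $h(i)=j$ if the second $a_i$ lies in $\br_j$, and $h(i)=\infty$ if $a_i$ is simple. For an interval $I$ of indices, put
\[
\bu(I)=\prod_{i\in I}a_i\br_i,\qquad h(I)=\max_{i\in I}h(i).
\]
A letter $a_i$ attaining this maximum is a \textit{representative} of $I$. The \textit{greedy sequence} of $I$ is given by $I_1=I$ and $I_{s+1}=(\max I_s,h(I_s)]$. It stops when $h(I_s)=\infty$ or the next interval is empty.

Suppose that $j=h(i)<\infty$ and that $h$ is finite on the first $k$ terms of the greedy sequence of $(i,j]$, or on all terms if there are fewer. Then the second $a_i$ can be moved next to the first; we call this \textit{closing} $a_i$. To see it, substitute in \eqref{kappa}:
\begin{itemize}
\item $a_i$ for $x$, and the factor between the two letters $a_i$ for $x_k$;
\item the rest of $\br_j$ followed by $\bu(I_2)$ for $x_{k-1}$;
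\item $\bu(I_{s+1})$ for $x_{k-s}$ when $2\le s\le k$,
\end{itemize}
with missing intervals read as empty. The images of the second occurrences of $x_k,\dots,x_1$ are then removable by \eqref{po}. Whether $a_i$ can be closed depends only on the values $h(i')$ with $i'\ge i$.

Suppose that no $a_i$ with $h(i)>i>c$ can be closed. Then every greedy sequence lying to the right of $c$ has at most $k+1$ terms. Indeed, if $I_2$ exists, take a representative $a_i$ of $I_1$. The $s$th greedy term of $(i,h(i)]$ lies in $I_1\cup\dots\cup I_{s+1}$, and one of the first $k$ of these terms contains the index of a simple letter.

Under the same assumption, let $P$ be a set of at most two indices greater than $c$. While $P\ne\varnothing$, do the following with $d=\min P$: form the interval $J=(c,d]$, remove $d$ from $P$, add $h(J)$ to $P$ if $d<h(J)<\infty$, and replace $c$ by $d$. This produces consecutive intervals $J_1,\dots,J_s$. Each original member of $P$ and each finite $h(J_l)$ is the right end of one of them.

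We claim that $s\le(k+1)(k+3)$. The size of $P$ never grows. While $|P|=1$, the intervals follow a greedy sequence. If $P=\{d<d'\}$, they follow a greedy sequence as long as the new index is less than $d'$, so $c$ reaches $d'$ within $k+2$ steps. Call these steps a round. If $|P|$ is still $2$ after the round, then the new $\max P$ is the value of $h$ on the interval covered by the round. So successive rounds cover successive terms of a greedy sequence, and there are at most $k+1$ of them. The claim follows.

\smallskip
Now let $\vX$ satisfy $\bu\approx\bv$, with both words reduced. They have the same sequence $a_1,\dots,a_m$. We show that this identity follows within $\vV$ from identities of $\vX$ in at most $(k+1)(k+3)+4$ letters. Up to renaming, there are finitely many such reduced identities, so this will complete the proof.

\textit{Step} 1: equalizing $h$. Suppose that $x=a_i$ has $h(i)=j'$ in $\bu$ and $h(i)=j>j'$ in $\bv$. Substituting $xa_{j'+1}$ for $a_{j'+1}$ does not change the reduced form of $\bu$. Hence $\vX$ satisfies $\bv\approx\bv^*$, where $\bv^*$ is $\bv$ with the second $x$ moved to the end of $\br_{j'}$.

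Close letters of index greater than $i$ in both words for as long as possible. Form $J_1,\dots,J_s$ from $c=i$ and $P=\{j',j\}\setminus\{i\}$, and choose representatives $b_1,\dots,b_s$. Delete from $\bv\approx\bv^*$ all letters except $x,b_1,\dots,b_s$. In the resulting identity, substitute $\br_i\bv(J_1)$ for $b_1$ and $\bv(J_l)$ for $b_l$ when $l>1$. The image of the second $b_l$ lands after $\br_{h(J_l)}$, where it is removable. So we recover $\bv\approx\bv^*$; when $j'=i$, we also close $x$ in $x\br_ix$. Repeating this step on either side, we may assume that $\bu$ and $\bv$ have the same function $h$.

\textit{Step} 2: reordering. Close letters in $\bu$ and $\bv$ for as long as possible. The words now differ only by permutations of the $\br_j$. Let $xy$ be a critical pair in $\br_j$, where $\{x,y\}=\{a_i,a_{i'}\}$ and $i<i'$. If $h\le j$ on $(i,i')$, then $\Psi$ transposes the pair. If $h\le j$ on $(i',j]$, then closing $a_{i'}$ gives the same word for both orders of the pair.

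Otherwise, let $d$ and $g$ be representatives of these two intervals. Form $J_1,\dots,J_s$ from $c=j$ and the set $P$ of finite values of $h$ at $d$ and $g$, and choose representatives $b_l$. Delete from $\bu\approx\bv$ all letters except $x,y,d,g,b_1,\dots,b_s$. The result has the form
\[
a_ida_{i'}g\,xy\,\bq\approx a_ida_{i'}g\,yx\,\bq'.
\]
Substitute for $d$ the factor of $\bu$ between the first occurrences of $a_i$ and $a_{i'}$, and for $g$ the factor between the first $a_{i'}$ and the pair. Substitute the rest of $\br_j$ followed by $\bu(J_1)$ for $b_1$, and $\bu(J_l)$ for $b_l$ when $l>1$. The images of the second occurrences of $d$, $g$ and the $b_l$ are again removable. So this identity transposes the pair.
\end{proof}

\section{Varieties with the descending chain condition}\label{S:dcc}

Throughout this section, $\vV$ is an aperiodic variety whose subvariety lattice satisfies the descending chain condition.

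\subsection{Three types of varieties}

Suppose that every word $\vV$-equivalent to $t_1xt_2t_3xt_4$ has the form $t_1x^pt_2t_3x^qt_4$ with $p,q\ge1$. We say that $\vV$ has
\begin{itemize}
\item \textit{type} I if always $p=q=1$;
\item \textit{type} II if always $p=1$ and \eqref{sq} holds;
\item \textit{type} III if $xyx\approx xyx^2\approx x^2yx$ holds.
\end{itemize}

\begin{lemma}\label{L:types}
Up to duality, one of the following holds:
\begin{itemize}
\item[(a)] $\vV$ lies in $\vO$, $\vW$ or $\vT_5$;
\item[(b)] $\vV$ satisfies \eqref{po}, and all words equivalent to $xyx$ have the form $xyx^q$ with $q\ge1$;
\item[(c)] $\vV$ has type \textup{I}, \textup{II} or \textup{III}.
\end{itemize}
\end{lemma}

\begin{proof}
Commutative varieties and those satisfying $xyx\approx x^2y$ lie in $\vO$, and idempotent varieties lie in $\vW$. So we may assume that Lemma~\ref{L:blocks} applies and that $xyx$ is equivalent to neither $x^2y$ nor $yx^2$. Then all words equivalent to $xyx$ have the form $x^pyx^q$ with $p,q\ge1$. If $q\ge2$ occurs, then $x^2\approx x^3$ and \eqref{sq} follow, and dually for $p$. Thus, up to duality, either $xyx$ is an isoterm, or always $p=1$ and \eqref{sq} holds, or both \eqref{sq} and its dual hold. Let
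\[
t_1xt_2t_3xt_4\approx x^at_1x^bt_2x^ct_3x^dt_4x^e
\]
hold in $\vV$. Keeping only $x$ and one $t_i$, we get $a+b\ge1$ and $d+e\ge1$. We also get $a=0$, since otherwise $tx^2\approx xtx$.

In the third case $e=0$ likewise, and $c>0$ gives $xyzx\approx xyxzx$, whence $\vV\subseteq\vT_5$. In the first two cases $b=1$ and $c=0$. If then $e>0$, we must have $d>0$, since otherwise $x^2t\approx xtx$. Hence \eqref{sq} and $x^2t\approx x^2tx$ hold, which gives (b).
\end{proof}

\subsection{Walls}

Let $\vV$ have one of the three types. An \textit{array} is a product of \textit{items} in pairwise distinct letters other than $x,y$. An item is a letter of \textit{kind} $\tf$, a letter of kind $\tl$, or the square of a letter, which has kind $\ts$.

We write $\fr\bw$ for $\bp\bw\bq$, where the \textit{frame} $\bp,\bq$ is as follows. Each letter of kind $\tl$ occurs once in $\bp$, and each letter of kind $\tf$ occurs once in $\bq$. These occurrences are separated from one another and from $\bw$ by new simple letters, and there is a simple letter on each side of $\bw$. We call $\bw$ the \textit{central block}. The order of the letters in the frame is arbitrary but is the same in both sides of an identity; it is regarded as part of the array. An identity $\fr\bu\approx\fr\bv$ can be multiplied inside the brackets.

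The \textit{admissible} kinds are $\tf,\tl,\ts$ for type I; $\tf,\ts$ for type II; and $\ts$ for type III. By the definition of the types, the letter of an item occurs in the same blocks in all equivalent words. An admissible item of kind $\tf$ or $\tl$ always occurs exactly once in the central block, while an inadmissible one can be squared.

For items $c,d$, write $c\prec d$ if, in the central block of every word equivalent to the given one, all occurrences of the letter of $c$ precede all those of $d$. A pair of kinds is \textit{stable} if $c\prec d$ in $\fr{cd}$ for items of these kinds.

\begin{lemma}\label{L:stable}
\begin{itemize}
\item[(i)] In type \textup{I}, the pair $(\tf,\tf)$ is stable if $\sigma_1$ fails, $(\tl,\tl)$ is stable if $\sigma_2$ fails, and $(\tf,\tl),(\tl,\tf)$ are stable if $\sigma_3$ fails.
\item[(ii)] In type \textup{II}, the pairs $(\tf,\tl),(\tf,\tf),(\tf,\ts)$ are stable if $\lambda$ fails; $(\tl,\tf),(\ts,\tf)$ are stable if $\rho$ fails; and $(\ts,\tl),(\ts,\ts)$ are stable if $\lambda$ holds and $\mu$ fails.
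\item[(iii)] In types \textup{II} and \textup{III}, if $(\ts,\ts)$ is stable, then so are $(\tl,\ts)$ and $(\ts,\tf)$. In type \textup{III}, if $(\ts,\ts)$ is not stable, then $\vV\subseteq\vW$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate.

(ii) Suppose that $xzyxty\approx xzx^iyx^jty$ with $i\ge1$. Substituting $zx$ for $z$ does not change the right side modulo \eqref{sq}, so $\lambda$ holds. Thus $(\tf,\tl)$ is stable if $\lambda$ fails. In the same way $(\tl,\tf)$ is stable if $\rho$ fails. Since items of kind $\tl$ can be squared, a stable pair remains stable when $\tl$ is replaced by $\ts$. Also $\sigma_1$ and \eqref{sq} imply $\lambda$, which deals with $(\tf,\tf)$.

Finally, let $\lambda$ hold and let $xty^2x\approx xt\bv$, where some $x$ precedes some $y$ in $\bv$. Then $xt\bv\approx xtx\bv$: use \eqref{sq} if $\bv$ begins with $x$, and $\lambda$ otherwise. Hence $xty^2x\approx xtxy^2x$, which implies $\mu$.

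(iii) For the first claim, delete the simple letters. For the second, let $x^2y^2\approx\bv$, where $\bv$ has the factor $yx$. Then $x^2y^2\approx x^2\bv y^2\approx(xy)^2$.
\end{proof}

\begin{observation}\label{O:persist}
The type and the stable pairs of $\vV$ persist in $\vV\{\Sigma\}$; in $\vV\{\du\Omega\}$ if \eqref{sq} holds; and in $\vV\{\Phi\}$ if $x^2\approx x^3$ holds. Type \textup{I} and its stable pairs not involving $\ts$ always persist in $\vV\{\Phi\}$.
\end{observation}

\begin{proof}
In the words of the relevant equivalence classes, each block is a product of powers of distinct letters, and no two letters share two blocks. On such words $\Sigma$ acts trivially, $\du\Omega$ acts as \eqref{sq}, and $\Phi$ acts as $x^2\approx x^3$.
\end{proof}

Let $\Delta$ be an identity system, and let $\Delta_k$ consist of its members with at most $k$ letters. The varieties $\vV\{\Delta_k\}$ form a descending chain, so $\vV\{\Delta\}=\vV\{\Delta_k\}$ for some $k$. A \textit{short move} is an application, in either direction, of a member of this $\Delta_k$. Given a word $\bw$ and a substitution $\varphi$, call $\bu$ \textit{relevant} if $\bu$ is $\vV\{\Delta\}$-equivalent to $\bw$ and $\varphi(\bu)$ is $\vV$-equivalent to $\varphi(\bw)$. Induction along a deduction gives our main tool.

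\begin{lemma}\label{L:pad}
Suppose that no short move applied to a relevant word $\bu$ changes the $\vV$-class of $\varphi(\bu)$. If $\vV\{\Delta\}$ satisfies $\bw\approx\bw'$, then $\vV$ satisfies $\varphi(\bw)\approx\varphi(\bw')$.\qed
\end{lemma}

A \textit{wall} is an array $\bz=z_1\cdots z_N$ in new letters, with $N>k+4$, in which the kinds of consecutive items form stable pairs for $\vV\{\Delta\}$. So $z_1\prec\dots\prec z_N$, and a factor occurring twice in a relevant word contains at most one letter of the wall. Two occurrences are \textit{separated} if one precedes $z_3$ and the other follows $z_{N-2}$. We shall constantly use the following consequence: \textit{in a short move, the image of a factor consisting of multiple letters never contains two separated occurrences}.

We say that a wall \textit{holds} a set of kinds if every item $c$ of such a kind satisfies $c\prec z_2$ when placed to the left of the wall, and $z_{N-1}\prec c$ when placed to its right. We need four situations.
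\begin{itemize}
\item[(H1)] Type I, and $\sigma_3$ fails. Walls alternating $\tf$ and $\tl$ hold $\{\tf,\tl\}$.
\item[(H2)] As in (H1), and moreover $x^2\approx x^3$ holds and $(\ts,\alpha),(\beta,\ts)$ are stable for some $\alpha,\beta\in\{\tf,\tl\}$. The same walls hold $\{\tf,\tl,\ts\}$.
\item[(H3)] Type II, and $\lambda$ fails. Walls of kind $\tf$ hold $\{\tf\}$. They hold $\{\tf,\ts\}$ if $\rho$ fails too.
\item[(H4)] Type II or III, and $(\ts,\ts)$ is stable. Walls of kind $\ts$ hold all admissible kinds.
\end{itemize}
These claims follow from Lemma~\ref{L:stable}. In (H4), an item of kind $\tf$ placed on the left must precede the last occurrence of the letter of $z_1$, because $(\ts,\tf)$ is stable. By Observation~\ref{O:persist}, the claims remain true in $\vV\{\Delta\}$ wherever we use them.

\subsection{The system $\Phi$}

\begin{proposition}\label{P:fill}
Assume one of \textup{(H1)--(H4)}. If $x^2$ is an isoterm for $\vV$, then $\vV$ satisfies $\Gamma$ or $\du\Gamma$. Otherwise it satisfies
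\begin{equation}\label{fill}
\fr{x\br_1\br_2x}\approx\fr{x\br_1x\br_2x}
\end{equation}
whenever $\br_1$, $\br_2$ and $\br_1\br_2$ are arrays of the held kinds.
\end{proposition}

\begin{proof}
All arrays in this proof have the held kinds, and $\Delta=\Phi$. If $\ts$ is held, then $x^2\approx x^3$ holds. Let $\hat\br$ be $\br$ with a wall inserted between every two consecutive items. In equivalent words these items keep their order and do not overlap. Let $\varphi$ delete the wall letters and square the letters of the items of kind $\ts$.

\smallskip
\textit{Step} 1: \textit{each word $\fr{x\br x}$ is equivalent to some $\fr{x^2\bv}$ or some $\fr{\bv x^2}$.} This is clear in types II and III. Suppose that it fails for $\br$ in type I. Let $\br'$ be a copy of $\br$ in new letters, and put
\begin{equation}\label{double}
\bw=\fr{x\,\hat\br\,\bz\,\hat\br'x}.
\end{equation}
In a relevant word, two letters $x$ cannot precede $z_{N-1}$, since deleting the letters of $\br$ would then give $\fr{x\br'x}\approx\fr{x^2\bv}$. Likewise two letters $x$ cannot follow $z_2$. So there are exactly two occurrences of $x$, and they are separated.

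Apart from wall letters, a short move can therefore only insert or delete the letter $a$ of an item $a^2$. After applying $\varphi$, at most one letter other than $a$ lies between the occurrences of $a$, so the move amounts to $a^2\approx a^3$. Lemma~\ref{L:pad} gives $\fr{x\br x}\approx\fr{x^2\br x}$, a contradiction.

One of the two alternatives holds for all arrays, since a product of two counterexamples would violate both. If $x^2$ is an isoterm, then $\bv$ does not contain $x$, and deleting $x$ gives $\fr\bv\approx\fr\br$. Lemma~\ref{L:alg}(i) then yields $\Gamma$ or $\du\Gamma$.

From now on, let $x^2\approx x^3$ hold. The identity $\fr{x\br x}\approx\fr{\bv x^2}$ implies
\begin{equation}\label{right}
\fr{x\br x}\approx\fr{x\br x^2}.
\end{equation}
As (H1) and (H2) are self-dual, we may assume \eqref{right} for all arrays. Let $\psi$ act as $\varphi$, square $x$, and multiply the central block by $x^2$ on both sides.

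\smallskip
\textit{Step} 2: \textit{if $\ts$ is held, then $\vV$ satisfies}
\begin{equation}\label{E}
x^2a^2x^2\approx x^2a^2x^2a^2x^2.
\end{equation}
Suppose not. Take $\bw=\fr{xa^2\bz b^2x}$ and the substitution $\psi$ followed by $b\mapsto a$. In a relevant word no $x$ lies between the first $a$ and the last $b$, since that would give \eqref{E}. So a short move changes only exponents in the image. Lemma~\ref{L:pad} with $\bw'=\fr{xa^2x\bz b^2x}$ gives \eqref{E} after all.

\smallskip
\textit{Step} 3: \textit{if $\br$ has the items $c_1,\dots,c_m$, then $\vV$ satisfies}
\begin{equation}\label{full}
\fr{x^2\br x^2}\approx\fr{x^2c_1x^2c_2\cdots x^2c_mx^2}.
\end{equation}
Use induction on $m$; the case $m\le1$ is trivial. Take $\bw=\fr{x\hat\br x}$ and the substitution $\psi$.

Suppose that some relevant $\bu$ has an $x$ after all of $c_1$ and before all of $c_m$. Then the powers of $x$ cut the central block of $\psi(\bu)$ into arrays with fewer than $m$ items. The induction hypothesis and \eqref{E} convert $\psi(\bu)$ into the right side of \eqref{full}, as required.

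Otherwise, in a relevant word each $x$ precedes the last occurrence of the letter of $c_1$ or follows the first occurrence of the letter of $c_m$. These two groups are separated. So in the image under $\psi$, a short move inserts or deletes a square between two equal squares, within a product of squares of at most two letters. This is allowed by \eqref{E} and $x^2\approx x^3$. Lemma~\ref{L:pad} gives \eqref{full}.

\smallskip
\textit{Step} 4: \textit{$\vV$ satisfies $\fr{x\br x}\approx\fr{x^2\br x}$.} Suppose not, and take \eqref{double} with the substitution $\varphi$. In a relevant word $\bu$, two letters $x$ cannot precede an occurrence of the letter of $z_{N-1}$, since $\fr{x\br'x}\approx\fr{x^2\bv}$ implies our claim. Nor can all letters $x$ follow an occurrence of the letter of $z_2$. Indeed, then $\fr{x\br x}\approx\fr{\br x^2}$, and so $\fr{x^2\br x}\approx\fr{x\br x^2}\approx\fr{x\br x}$.

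Thus the first $x$ is separated from all the others. By \eqref{right}, the others can be squared in $\varphi(\bu)$. A short move inserts or deletes $x$ only between them, which \eqref{full} allows. Inserting or deleting the letter of an item of kind $\ts$ is allowed by \eqref{E} and $x^2\approx x^3$. Lemma~\ref{L:pad} gives a contradiction.

\smallskip
By Step~4, \eqref{right} and \eqref{full}, both sides of \eqref{fill} are equivalent to the right side of \eqref{full}.
\end{proof}

\begin{observation}\label{O:arrays}
If \eqref{fill} holds for all arrays of admissible kinds, then $\Phi$ holds.
\end{observation}

\begin{proof}
Take a member of $\Phi$ and use induction on the number of letters repeated in $\br$. If $a$ is such a letter, then fewer letters are repeated between consecutive occurrences of $a$ in $\br_1\br_2$ or in $\br_1x\br_2$. So all these occurrences can be squared. Square the occurrences of inadmissible kinds as well. The identity becomes an instance of \eqref{fill}.
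\end{proof}

\subsection{The systems $\Sigma$ and $\Omega$}

\begin{lemma}\label{L:sigma}
Let $\vV$ have type \textup{I} and satisfy one of $\Phi,\Gamma,\du\Gamma,\sigma_3$, or have type \textup{II} and satisfy $\Phi$. Suppose that there are arbitrarily long walls whose first and last kinds $\alpha,\beta$ make $(\tl,\alpha)$ and $(\beta,\tl)$ stable. Then $\vV$ satisfies $\Sigma$.
\end{lemma}

\begin{proof}
Under $\Phi$ it suffices to consider members of $\Sigma$ in which $\br$ is an array, by squaring as above. Under $\Gamma$, $\du\Gamma$ or $\sigma_3$, we can move occurrences out of $x\br y$ until no letter is repeated in $\br$. For $\sigma_3$, move the non-last occurrences to the left of $x$, beginning with the leftmost one.

So let $\bw=\fr{x\br\bz y}$, where $\br$ is an array and the left part of the frame has an additional block $xy$. Take $\Delta=\Sigma$ and the identity substitution. In a relevant word, $x$ and $y$ are the only two letters sharing two blocks, and in the central block they are separated. Hence a short move is trivial if the images of $xy$ and $x\br y$ lie in different blocks.

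Suppose that $\br$ is empty, or that $\vV$ has type I and $\br$ has no squares. Then each block is a product of powers of distinct letters, so moves inside one block are trivial too. Lemma~\ref{L:pad} transposes the block $xy$, and we delete the wall. In particular, $\vV$ satisfies $xytxy\approx yxtxy$.

Together with $\Phi$, this identity permits every move of $\Sigma$ inside one block, since $\Phi$ can repeat the image of $xy$ directly after itself. So Lemma~\ref{L:pad} covers the remaining arrays.
\end{proof}

\begin{lemma}\label{L:omega}
Let $\vV$ satisfy $\Phi$, and assume \textup{(H3)} or \textup{(H4)}. In type \textup{III}, assume also that $\vV\nsubseteq\du\vU$. Then $\vV$ satisfies $\du\Omega$.
\end{lemma}

\begin{proof}
A move of $\du\Omega$ follows from $\Phi$ if it takes place inside one block, and from \eqref{sq} if the image of $xy$ involves one letter. Any other move needs two letters that share two blocks.

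As before, it suffices to treat $\bw=\fr{x\br\bz y}$, where $\br$ is an array and the right part of the frame has an additional block $xy$ or $yx$. By Lemma~\ref{L:pad} with $\Delta=\du\Omega$, we only have to show that $x$ and $y$ remain separated in the central block. Each of them behaves as an item of kind $\tf$, so this is clear in type II.

In type III, we have $z_N\prec y$ by Lemma~\ref{L:stable}(iii). Let $z_1=a^2$. By the first paragraph, the $\vV$-class of $xa^2tx$ is closed under $\du\Omega$. If it contained a word with the factor $xt$, then substituting $xt$ for $t$ would give $xa^2tx\approx xa^2xtx$. In type III this identity implies $\du\lambda$ and $\du\mu$, which is excluded. So every $x$ in the central block precedes the last $a$, and $x\prec z_2$.
\end{proof}

\subsection{The identity $\sigma_3$}

\begin{proposition}\label{P:s3}
If $\vV$ has type \textup{I} and satisfies $\sigma_3$, then $\vV$ or $\du\vV$ lies in $\vO$, $\vT_1$, $\vT_2$ or $\vT_3$.
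\end{proposition}

\begin{proof}
We may assume that $\sigma_1$ and $\sigma_2$ fail. Then $(\tf,\tf)$ and $(\tl,\tl)$ are stable, and Lemma~\ref{L:sigma} and its dual give $\Sigma$ and $\du\Sigma$. Below, $f,f_i$ have kind $\tf$ and $l,l_i$ have kind $\tl$. Put $\mathbf f=f_1\cdots f_N$ and $\mathbf l=l_1\cdots l_N$. For $j\ge2$, consider
\begin{equation}\label{comm}
\fr{c^jl}\approx\fr{lc^j}.
\end{equation}
By $\sigma_3$, this identity holds as soon as $\fr{c^jl}$ is equivalent to a word with a $c$ after the central $l$. The dual statement holds for $\fr{fc^j}$.

\smallskip
\textit{Case} 1: \eqref{comm} and its dual fail for all $j$. Then $(\tf,\ts)$ and $(\ts,\tl)$ are stable in $\vV\{\Phi\}$, so $\mathbf fc^2\mathbf l$ is a wall. For an array $\br$, take $\Delta=\Phi$ and $\bw=\fr{x\,\mathbf f\br c^2\mathbf l\,x}$. In a relevant word, the first $x$ precedes $f_1$ and the last $x$ follows $l_N$. So if there are only two letters $x$, short moves do not involve $x$.

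If $x^2$ were an isoterm, Lemma~\ref{L:pad} with the substitution deleting all letters but $x$ would give $x^2\approx x^3$. Thus $x^2\approx x^3$ holds. Now let $\varphi$ square the letters of all items of kind $\ts$. We claim that $\fr{x\br x}\approx\fr{x^2\br x}$.

If all relevant words have two letters $x$, then the images of short moves follow from $\sigma_3$ and $x^2\approx x^3$, and Lemma~\ref{L:pad} applies. Otherwise $\varphi(\bw)$ is equivalent to a word $\fr{\bv_1x\bv_2}$, where $x$ does not occur in $\bv_1$ and occurs at least twice in $\bv_2$. Since $\bv_1$ precedes $f_1$, it consists of letters of kind $\tl$. So $\fr{x\bv_1x\bv_2}\approx\fr{\bv_1x^2\bv_2}\approx\fr{\bv_1x\bv_2}$ by $\sigma_3$ and $x^2\approx x^3$, and the claim follows again.

Since middle occurrences move freely, we obtain \eqref{fill}. Hence $\vV\subseteq\vT_3$ by Observation~\ref{O:arrays}.

\smallskip
\textit{Case} 2: up to duality, \eqref{comm} holds for some $j$. If it or its dual holds with $j=2$, then $\vV$ or $\du\vV$ lies in $\vT_2$ by Lemma~\ref{L:alg}(ii). So assume that $(\tf,\ts)$ and $(\ts,\tl)$ are stable. Then $j\ge3$ and $x^2$ is an isoterm.

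Call $\br$ \textit{tidy} if no letter occurs in it more than twice. We frame a tidy word so that each of its letters occurs exactly twice in $\fr\br$.

\textit{We first prove $\Gamma'$ or its dual.} For a tidy $\br$ and a copy $\br'$ of it, let $\bw=\fr{x^2\br\,\mathbf fc^2\mathbf l\,\br'x}$. We claim that some $\vV$-equivalent word has all letters $x$ in the central block, either all before $l_N$ or all after $f_1$. This is certainly so if they can be made adjacent there. Let $\bv$ be equivalent to $\bw$.

Suppose that some $x$ in $\bv$ lies outside the central block. Then either $x$ occurs in several blocks, or its only block has at most one other occurrence. In both cases $\sigma_3$ brings the letters $x$ together inside each block, and $\bv[x]\approx\bw[x]$ makes them adjacent in the central block.

Suppose that the central block of $\bv$ contains all letters $x$ and there are at least four. Then $x^3\approx x^4$ holds. Move the middle occurrences to the last one and replace this power by $x^j$. By \eqref{comm} and $\sigma_3$, it travels left to the first $x$.

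So if the claim fails, every such $\bv$ has exactly three letters $x$, the first before $f_1$ and the last after $l_N$. All other letters occur at most twice. Then no non-trivial short move of $\Gamma'$ applies to $\bv$. Lemma~\ref{L:pad} makes the letters $x$ adjacent, a contradiction. The claim is proved.

Say that all letters $x$ precede $l_N$. Delete the letters of $\br$ and of the wall, except $f_N$ and $l_N$. By stability, $l_N$ precedes all last occurrences of letters of $\br'$. So $\sigma_3$ collects the letters $x$ at the first of them, giving $\fr{\bv_1x^3\bv_2}$, where $\bv_1$ consists of first occurrences. If $\bv_1$ is non-empty, then it contains $f_N$, again by stability. In that case $\fr{x^3f}\approx\fr{x^2fx}\approx\fr{fx^3}$, so $x^3$ can be moved across $\bv_1$. It follows that $\fr{x^2\br'x}\approx\fr{x^3\br'}$.

If all letters $x$ follow $f_1$, we get the dual identity for $\br$. As in Proposition~\ref{P:fill}, one alternative holds for all tidy words. Modulo $\sigma_3$, the tidy case implies the general one by induction on the length of $\br$. Indeed, if $a$ occurs three times in $\br$, we make two of its last three occurrences there adjacent and move the last one out of $x^2\br x$, as in Lemma~\ref{L:alg}(i). So $\Gamma'$ or $\du{\Gamma'}$ holds.

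\textit{We now prove $\Theta$}; the proof of $\du\Theta$ is dual. Using $\Gamma'$ or $\du{\Gamma'}$ to move surplus occurrences out, we may assume that $\br$ is tidy. Use induction on the number of letters repeated in $\br$. Let $\bw=\fr{xy\,\mathbf f\br c^2\mathbf l\,x}$, where $y$ has two further isolated occurrences in the right part of the frame. Take $\Delta=\Theta$, and let $\varphi$ delete the wall.

The system $\Theta$ acts trivially on words in which no letter occurs three times. So in $\vV\{\Theta\}$ the type and the stable pairs persist and $x^2$ is an isoterm. In a relevant word, only $y$ can occur three times, and the two letters $x$ are separated.

After applying $\varphi$, a short move is therefore a sequence of transpositions of $y$ with the first occurrence of a letter $a$ repeated in $\br$. If another $y$ lies between the two letters $a$, this is allowed by $\Sigma$. Otherwise it is allowed by the induction hypothesis, since at most one $x$ lies between them. Lemma~\ref{L:pad} gives $\Theta$. Thus $\vV$ or $\du\vV$ lies in $\vT_1$.
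\end{proof}

\subsection{The system $\Psi$}

\begin{lemma}\label{L:psi}
In case \textup{(b)} of Lemma~\ref{L:types}, we have $\vV\subseteq\vT_7$.
\end{lemma}

\begin{proof}
Since $\sigma_2$ implies $\Psi$, assume that $\sigma_2$ fails. Then $\vV\nsubseteq\vK$, so the identities of $\vV$ preserve the order of first occurrences. It suffices to transpose the displayed factor $xy$ in words
\[
\bp\,xd_1\cdots d_my\,\bq\;xy\,c_1\cdots c_j\qquad(m\ge1)
\]
of the following form. The prefix ending with $\bq$ has no repeated letters and ends in a simple letter. The $c_i$ are distinct and include all the $d_i$. Every other $c_i$ occurs in $\bp$ or $\bq$ between two simple letters. Indeed, every member of $\Psi$ is an instance modulo \eqref{po}: treat each position of $\br$ as a letter $d_i$, and append removable occurrences to $\bs$ where needed.

Obtain $\bw$ by inserting $N>k$ new letters before each $c_i$, with their first occurrences placed in $\bp$ between simple letters. Take $\Delta=\Psi$ and the identity substitution. The identities of $\vV$ preserve the prefix. Since $\sigma_2$ fails, they also preserve the order of the second occurrences of any two letters whose first occurrences lie in different blocks. The same is true of $\Psi$: if a move reverses two second occurrences, then both lie in the image of $xy$, so both first occurrences lie in the image of $x\br y$. Hence a relevant word reduces to $\bw$, or to $\bw$ with $xy$ transposed.

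Suppose that a short move reverses the second occurrences of $x$ and $y$. The image of $x\br y$ then contains the first $d_1$. So $d_1$ is in the image of a multiple letter, and the image of the whole side contains the second $d_1$. Consequently, the image of $xy\bs$ contains all $N$ new letters preceding $c_1$. But each letter of $xy\bs$ also occurs in $\bp x\br y\bq$, in whose image the new letters are isolated by simple letters. So the image of each of these at most $k$ letters contains at most one new letter, a contradiction.

Thus short moves preserve the reduced form, and Lemma~\ref{L:pad} applies.
\end{proof}

\section{Main result}\label{S:main}

\begin{theorem}\label{T:main}
For a variety $\vV$ of aperiodic monoids, the following are equivalent:
\begin{itemize}
\item[(i)] $\vV$ is small;
\item[(ii)] $\vV$ contains none of
\begin{equation}\label{ten}
\mathbf B,\ \mathbf L,\ \mathbf E_\infty,\ \du{\mathbf E_\infty},\ \mathbf H,\ \du{\mathbf H},\ \vK,\ \du\vK,\ \mathbf P,\ \du{\mathbf P},
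\end{equation}
and its subvariety lattice satisfies the descending chain condition;
\item[(iii)] $\vV$ contains none of \eqref{ten}, and $\vV$ or $\du\vV$ is contained in one of
\[
\vO,\ \vU,\ \vW,\ \vT_1,\ \vT_2,\ \dots,\ \vT_7.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Excluding \eqref{ten} means being lean. So (i) clearly implies (ii). By Lemma~\ref{L:cross} and Propositions~\ref{P:six} and~\ref{P:seven}, (iii) implies (i). Assume (ii). By Lemmas~\ref{L:types} and~\ref{L:psi}, we may suppose that $\vV$ has one of the three types.

\smallskip
\textit{Case} 1: type I. By Proposition~\ref{P:s3} we may assume that $\sigma_3$ fails, so that (H1) holds. We claim that $\vV$ satisfies $\Gamma$, $\du\Gamma$ or $\Phi$. By Proposition~\ref{P:fill}, we may assume $x^2\approx x^3$ and \eqref{fill} for arrays without squares.

Suppose that neither $(\ts,\tf)$ nor $(\ts,\tl)$ is stable. For $c$ of either kind, we have $\fr{x^2c}\approx\fr{x^icx^j}$ with $j\ge1$. Multiplying by $x^2$ on the left and using \eqref{fill}, we get $\fr{x^2c}\approx\fr{xcx}$. Hence
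\[
\fr{x\br cx}\approx\fr{x\br xcx}\approx\fr{x\br x^2c}\approx\fr{x\br xc}
\]
for arrays $\br c$ without squares. Induction and Lemma~\ref{L:alg}(i) give $\Gamma$. Dually, $\du\Gamma$ holds if neither $(\tf,\ts)$ nor $(\tl,\ts)$ is stable. Otherwise (H2) holds, and Proposition~\ref{P:fill} and Observation~\ref{O:arrays} give $\Phi$. This proves the claim.

Lemma~\ref{L:sigma} and its dual, applied with alternating walls, give $\Sigma$ and $\du\Sigma$. So $\vV$ lies in $\vT_2$, $\du{\vT_2}$ or $\vT_3$.

\smallskip
\textit{Case} 2: type II. We may assume that $\vV\nsubseteq\vU$. If $\lambda$ holds, then $\mu$ fails and we have (H4). If both $\lambda$ and $\rho$ fail, we have (H3) with the kinds $\tf,\ts$. In both situations Proposition~\ref{P:fill} and Observation~\ref{O:arrays} give $\Phi$. By Lemma~\ref{L:stable}, the same walls meet the hypothesis of Lemma~\ref{L:sigma}. Together with Lemma~\ref{L:omega}, this gives $\vV\subseteq\vT_4$.

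It remains to consider the case when $\lambda$ fails and $\rho$ holds. Proposition~\ref{P:fill} gives \eqref{fill} for arrays of kind $\tf$. For an array of kinds $\tf,\ts$, Lemma~\ref{L:alg}(iii) lets us append the product of its squares to the central block in both sides of \eqref{fill}. The result is an instance of \eqref{fill} for an array of kind $\tf$. So $\Phi$ holds, and Lemma~\ref{L:omega} gives $\du\Omega$.

If $\vQ\nsubseteq\vV$, then Lemma~\ref{L:excl}(ii) and \eqref{sq} give $xyxztx\approx xyxzxtx$, and $\vV\subseteq\vT_6$. Let $\vQ\subseteq\vV$. Since $\vV$ has type II, it contains $\vF$ by Lemma~\ref{L:excl}(i). So it satisfies $xy\ba_m\approx yx\ba_m$ for some $m$ by Lemma~\ref{L:excl}(iii). In both sides of a member of $\Sigma$, Lemma~\ref{L:alg}(iv) lets us insert $e_1^n\cdots e_m^n\be$ after $x\br y$. Hence $\Sigma$ holds and $\vV\subseteq\vT_4$.

\smallskip
\textit{Case} 3: type III. We may assume that $\vV$ lies in none of $\vW$, $\vU$, $\du\vU$. Then (H4) holds by Lemma~\ref{L:stable}(iii). Proposition~\ref{P:fill} and Observation~\ref{O:arrays} give $\Phi$, and Lemma~\ref{L:omega} and its dual give $\du\Omega$ and $\Omega$. Thus $\vV\subseteq\vT_5$.
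\end{proof}

\begin{corollary}\label{C:min}
The minimal non-small varieties of aperiodic monoids are precisely the ten varieties \eqref{ten}.
\end{corollary}

\begin{proof}
These varieties are non-small and their proper subvarieties are Cross. Conversely, a minimal non-small variety satisfies the descending chain condition. By Theorem~\ref{T:main} it contains one of \eqref{ten}, and so equals it.
\end{proof}

\end{document}
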